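\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\E{{\bf E}}
\def\R{{\bf R}}
\def\ep{\varepsilon}
\def\tr{{\rm tr}\,}
\def\Id{{\rm I}_n}
\def\S{\mathcal{S}}
\def\P{\mathcal{P}_2}
\def\cx{\leq_{\rm cx}}

\title[The logarithmic Sobolev deficit under convex constraints]
{Optimal bounds on the deficit in the logarithmic Sobolev inequality
under convex constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every probability measure dominates, in the convex order, a
mixture of measures which are more log-concave than the Gaussian and whose
average logarithmic Sobolev deficit is no larger than its own. This identifies
the best lower bound on the deficit under arbitrary convex constraints.
We also prove that the logarithmic Schr\"odinger equation has exactly one
positive solution on every bounded convex domain, in every dimension, and that
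Gaussian kernels on convex sets have only log-concave maximizers.
\end{abstract}

\maketitle

% ----------------------------- section 1 -----------------------------

\section{Introduction}

Let $Z$ be a random vector in $\R^n$ with the standard Gaussian law $\gamma$,
and let $\P$ be the set of probability measures with finite second moment.
For $\mu\in\P$ with density $p$, the entropy and the Fisher information are
$$
h(\mu)=-\int p\log p\,dx,\qquad I(\mu)=4\int|\nabla\sqrt p|^2\,dx .
$$
Their relative versions are written $D(\mu|\nu)$ and $I(\mu|\nu)$. The
logarithmic Sobolev inequality of Stam [St] and Gross [G] says that the deficit
\begin{equation}
\delta(\mu)=\frac12\,I(\mu|\gamma)-D(\mu|\gamma)
=\frac12\,I(\mu)+h(\mu)-c_n,\qquad c_n=n+\frac n2\log(2\pi),
\tag{1.1}
\end{equation}
is non-negative. We put $\delta(\mu)=\infty$ unless $\sqrt p\in H^1(\R^n)$.
The deficit is translation invariant, and it vanishes only at the translates of
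$\gamma$, by a theorem of Carlen [C].

Bobkov, Gozlan, Roberto and Samson [B-G-R-S] asked for lower bounds on
$\delta(\mu)$ in terms of explicit characteristics of $\mu$. For the Hellinger
distance to the translates of $\gamma$, a dimension-free bound was found by
Dolbeault, Esteban, Figalli, Frank and Loss [D-E-F-F-L]. See [D-S] on its best
constant, and [F-H-T], [M-R] for dimension-dependent bounds with other
reference measures. For transport distances some hypothesis is needed, as
Eldan, Lehec and Shenfeld [E-L-S] showed, and two kinds have been used.
The first is regularity: uniform log-concavity in [I-M] and [B-G-R-S], or a
Poincar\'e inequality in [F-I-L]. The second limits the spread of $\mu$: the
second moment is bounded in [B-G-R-S], and the covariance matrix in [E-L-S],
where Gaussian measures are shown to be extremal.

Hypotheses of the second kind are upper bounds on integrals of convex
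functions. In this paper we determine what such information implies about the
deficit, for arbitrary convex functions. The difficulty is that $I$ is convex
while $h$ is concave, so minimizing (1.1) is not a convex problem. For
quadratic constraints this is overcome by linear changes of variables, which
are of no help in general.

Denote by $\S$ the class of probability measures with a density $p$ such that
$p(x)e^{|x|^2/2}$ is log-concave. A {\it potential} is a lower semicontinuous
convex function $\psi:\R^n\to(-\infty,\infty]$ which is finite on some
non-empty open set and tends to $+\infty$ at infinity. Put
\begin{equation}
\Phi_\psi(\mu)=\delta(\mu)+\int\psi\,d\mu,\qquad
\Lambda(\psi)=\inf_{\mu\in\P}\Phi_\psi(\mu).
\tag{1.2}
\end{equation}

\vskip4mm\noindent
{\bf Theorem 1.1.} {\it For every potential $\psi$, the infimum in $(1.2)$ is
attained at exactly one measure $\nu_\psi$, and $\nu_\psi\in\S$. Its density
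is $u^2$, where $u$ is positive on the interior $\Omega$ of $\{\psi<\infty\}$
and, for some constant $\lambda$,
\begin{equation}
-2\Delta u+\psi u=u\log u^2+\lambda u\qquad\text{in }\Omega .
\tag{1.3}
\end{equation}}

By duality, this gives a statement about an individual measure. Recall that
$\mu'\cx\mu$ means that $\int\chi\,d\mu'\le\int\chi\,d\mu$ for all convex
$\chi:\R^n\to\R$. The quantity
$$
\delta_*(\mu)=\sup_\psi\Big[\Lambda(\psi)-\int\psi\,d\mu\Big],
$$
with the supremum over all potentials, is the best lower bound on $\delta(\mu)$
obtainable from inequalities of the form $\delta(\mu)\ge c-\int\psi\,d\mu$.

\vskip4mm\noindent
{\bf Theorem 1.2.} {\it For every $\mu\in\P$ with finite deficit,
\begin{equation}
\delta(\mu)\ \ge\ \delta_*(\mu)\ =\
\min\Big\{\int\delta(\nu)\,dP(\nu)\ :\ \int\nu\,dP(\nu)\cx\mu\Big\},
\tag{1.4}
\end{equation}
where the minimum is over probability measures $P$ on $\S$.}

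\vskip4mm
No constant is lost in (1.4), and the dimension does not appear. Suppose that a
functional $G$ is convex under mixtures and non-increasing in the convex
order. Then the inequality $\delta\ge G$ holds for all measures as soon as it
holds on $\S$. In this sense the second kind of hypothesis reduces to the first.

As an illustration, consider the distance
$$
\overline W(\mu)=\inf\{W_2(\mu',\gamma):\ \mu'\cx\mu\},
$$
where $W_2$ is the quadratic Kantorovich distance. Its square is the
barycentric transport cost of [G-R-S-T]; see [G-J]. Define
$$
\vartheta(s)=\frac12\Big(\frac1{(1-\sqrt s)^2}-1\Big)+\log(1-\sqrt s)
=\sum_{k\ge2}\Big(\frac{k+1}2-\frac1k\Big)s^{k/2},\qquad 0\le s<1,
$$
and $\vartheta(s)=\infty$ for $s\ge1$. This function is convex and
non-decreasing, and $\vartheta(s)\ge s$.

\vskip4mm\noindent
{\bf Corollary 1.3.} {\it For every $\mu\in\P$ with mean zero,
\begin{equation}
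\delta(\mu)\ \ge\ n\,\vartheta\big(\overline W(\mu)^2/n\big)\ \ge\
\overline W(\mu)^2 .
\tag{1.5}
\end{equation}}

Both bounds are optimal. The law of $\sigma Z$, $0<\sigma\le1$, has
$\overline W^2=n(1-\sigma)^2$ and deficit $n\vartheta((1-\sigma)^2)$, and
$\vartheta(s)\sim s$ as $s\to0$. If moreover $\int|x|^2d\mu\le n$, then
$W_2^2(\mu,\gamma)\le2\sqrt n\,\overline W(\mu)$, so (1.5) contains the bound
$\delta(\mu)\ge W_2^4(\mu,\gamma)/(4n)$ of the type found in [B-G-R-S].

Next, the optimal constants satisfy an inequality of Pr\'ekopa--Leindler type.

\vskip4mm\noindent
{\bf Theorem 1.4.} {\it Let $0<t<1$, and let the potentials
$\psi,\psi_0,\psi_1$ satisfy
$\psi((1-t)x+ty)\le(1-t)\psi_0(x)+t\psi_1(y)$ for all $x,y$. Then
$$
\Lambda(\psi)\le(1-t)\Lambda(\psi_0)+t\Lambda(\psi_1).
$$}

In particular, the least deficit of a measure supported in a convex body $K$
is a convex function of $K$ under Minkowski addition. This number is the sharp
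constant of the Euclidean logarithmic Sobolev inequality in $H^1_0(K)$. The
corresponding property of the first Dirichlet eigenvalue is due to Brascamp
and Lieb [B-L].

On a bounded domain the minimizer is in fact the only critical point.

\vskip4mm\noindent
{\bf Theorem 1.5.} {\it Let $\Omega\subset\R^n$ be a bounded open convex set,
and let $\psi$ be convex and continuous on $\overline\Omega$. The problem
\begin{equation}
-\Delta u+\psi u=u\log u\ \ \text{and}\ \ u>0\ \text{ in }\Omega,\qquad
u=0\ \text{ on }\partial\Omega,
\tag{1.6}
\end{equation}
has exactly one solution $u\in C^2(\Omega)\cap C(\overline\Omega)$. It
satisfies $\nabla^2\log u\le-\frac12\,\Id$.}

\vskip4mm
Uniqueness for superlinear Dirichlet problems on convex domains is an old
question, going back to [G-N-N]. For power nonlinearities, Lin [Lin] proved
it for least energy solutions in the plane. For (1.6) with $\psi=0$, Gallo,
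Mosconi and Squassina [G-M-S] constructed a log-concave solution. To our
knowledge, uniqueness on general convex domains was not known, even among least
energy solutions.

Finally, the same phenomenon holds for hypercontractivity. Lieb [Li] proved
that Gaussian kernels have only Gaussian maximizers. Let $\Omega_1,\Omega_2$
be bounded open convex sets, let $\psi_i$ be a bounded convex function on
$\Omega_i$, and put
$$
Sf(y)=e^{-\psi_2(y)}\int_{\Omega_1}e^{-|x-y|^2/2-\psi_1(x)}f(x)\,dx,
\qquad y\in\Omega_2 .
$$

\vskip2mm\noindent
{\bf Theorem 1.6.} {\it Let $1<p<q<\infty$. Up to a constant factor, the norm
of $S:L^p(\Omega_1)\to L^q(\Omega_2)$ is attained at exactly one function, and
this function is log-concave. It is the only non-negative critical point of
$\|Sf\|_q/\|f\|_p$.}

\vskip4mm
By exhaustion, for convex $\psi_i$ on arbitrary convex domains the norm of $S$
may be computed on log-concave functions alone. The range $p<q$ is the one in
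which the variational problem is not convex.

\vskip2mm
{\bf Remark.} All the proofs rest on one observation. The natural fixed point
iteration preserves the Gaussian lower bound on curvature, by the theorems of
Pr\'ekopa and Brascamp--Lieb, and this bound is exactly what makes a critical
point a global extremum. We combine it with the transport proof of the
logarithmic Sobolev inequality due to Cordero-Erausquin [CE], and with a
two-point maximum principle in the style of Andrews and Clutterbuck [A-C].
The method uses both the quadratic form of the Fisher information and the
logarithmic nonlinearity. We prove nothing about anisotropic inequalities or
power nonlinearities, and we do not determine the best constant in
[D-E-F-F-L].

\vskip2mm
Section 2 constructs a critical point in $\S$ for regular potentials, and
Section 3 shows that it is a global minimizer. Theorems 1.1 and 1.4 are proved
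in Section 4, and Theorem 1.2 with its corollary in Section 5. Sections 6 and 7
contain the proofs of Theorems 1.5 and 1.6. Two auxiliary lemmas are proved in
the Appendices.

% ----------------------------- section 2 -----------------------------

\section{A strongly log-concave critical point}

Call a potential {\it regular} if it is finite and $C^1$ on $\R^n$, with a
Lipschitz gradient. Bounds on the Hessian of a $C^{1,1}$ function are
understood almost everywhere. The following lemma is essentially contained in
[B-L]; its proof is recalled in Appendix A.

\vskip4mm\noindent
{\bf Lemma 2.1.} {\it Let $W\in C^{1,1}(\R^n)$ satisfy
$\Id\le\nabla^2W\le\beta^2\,\Id$. Then the positive ground state $u$ of
$-2\Delta+W$ satisfies $\Id\le\nabla^2(-\log u^2)\le\beta\,\Id$.}

\vskip4mm\noindent
{\bf Proposition 2.2.} {\it For every regular potential $\psi$ there are
$\beta\ge1$ and a probability measure $\nu=e^{-V}dx$, with $V\in C^3(\R^n)$ and
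$\Id\le\nabla^2V\le\beta\,\Id$, such that
\begin{equation}
\Delta V-\frac12\,|\nabla V|^2+V+\psi={\rm const}.
\tag{2.1}
\end{equation}}

{\bf Proof.} Let $\nabla^2\psi\le M\,\Id$, and define $\beta\ge1$ by
$\beta^2=\beta+M$. Let $\S_\beta$ be the set of probability measures
$e^{-V}dx$ with $\Id\le\nabla^2V\le\beta\,\Id$. If $x_V$ is the minimum point
of such a $V$, then $V(x_V)$ is bounded in terms of $n$ and $\beta$. Hence
$$
e^{-V(x)}\le Ce^{-|x-x_V|^2/2},\qquad |\nabla V(x)|\le\beta\,|x-x_V| .
$$
Since $\delta\ge0$ and $\psi$ grows at least linearly, $x_V$ stays bounded along
a sequence minimizing $\Phi_\psi$ on $\S_\beta$. A subsequence of the
functions $V$ converges in $C^1_{\rm loc}$. By dominated convergence,
$\Phi_\psi$ attains its minimum over $\S_\beta$ at some $\nu=e^{-V}dx$.

Let $u$ be the normalized ground state of $-2\Delta+V+\psi$, and put
$\nu'=u^2dx$. The Hessian of $V+\psi$ lies between $\Id$ and
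$(\beta+M)\Id=\beta^2\Id$, so $\nu'\in\S_\beta$ by Lemma 2.1. Using
$h(\nu')+D(\nu'|\nu)=\int V\,d\nu'$ and the variational characterization of
$u$, we get
\begin{align*}
\Phi_\psi(\nu')+D(\nu'|\nu)
&=\frac12\,I(\nu')+\int(V+\psi)\,d\nu'-c_n\\
&\le\frac12\,I(\nu)+\int(V+\psi)\,d\nu-c_n\ =\ \Phi_\psi(\nu).
\end{align*}
By the choice of $\nu$, this forces $\nu'=\nu$. Thus $u=e^{-V/2}$, and the
eigenvalue equation for $u$ is (2.1). Schauder estimates give $V\in C^3$.
\qed

% ----------------------------- section 3 -----------------------------

\section{A transport inequality at the critical point}

In this section $\psi$ is regular and $\nu=e^{-V}dx$ is given by Proposition
2.2. Let $\mu\in\P$ have a smooth positive density $p$, with $I(\mu)<\infty$.
Denote by $R$ the Brenier map from $\nu$ to $\mu$, and put $T=R^{-1}$. Both
densities are positive and locally H\"older on $\R^n$, so $R$ is a $C^1$
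diffeomorphism by Caffarelli's regularity theory; see [CE-F]. Write
$\theta(r)=r-1-\log r\ge0$.

\vskip4mm\noindent
{\bf Proposition 3.1.} {\it With these notations,
\begin{equation}
\delta(\mu)\ \ge\ \delta(\nu)-\int\nabla\psi(x)\cdot(R(x)-x)\,d\nu(x)
+\int\tr\theta(\nabla T)\,d\mu .
\tag{3.1}
\end{equation}}

{\bf Proof.} Put $A=\nabla R$, a positive definite symmetric matrix, so that
$\nabla T\circ R=A^{-1}$. We integrate by parts against cutoffs
$\chi_k(x)=\chi(x/k)$, where $\chi$ is a smooth, radially non-increasing bump
function equal to $1$ near the origin.

The field $\nabla V(T)$ lies in $L^2(\mu)$, with squared norm $I(\nu)$. Its
divergence $\tr(\nabla^2V(T)\nabla T)$ is non-negative. Therefore
$$
\int\tr(\nabla^2V\,A^{-1})\,d\nu
=\lim_{k\to\infty}\Big[-\int\nabla V(T)\cdot\nabla(\chi_kp)\,dx\Big]
\le\frac12\,I(\mu)+\frac12\,I(\nu).
$$
Since $I(\nu)=\int\Delta V\,d\nu$, this reads
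\begin{equation}
\frac12\,I(\mu)-\frac12\,I(\nu)\ge\int\tr\big(\nabla^2V\,(A^{-1}-\Id)\big)\,d\nu .
\tag{3.2}
\end{equation}
The Monge--Amp\`ere equation $e^{-V}=p(R)\det A$ gives
\begin{equation}
h(\mu)-h(\nu)=\int\log\det A\,d\nu .
\tag{3.3}
\end{equation}

Now put $B=\nabla^2V-\Id$, which is bounded and {\it non-negative}.
Differentiating (2.1), we find
$$
{\rm div}\,(e^{-V}B)=-e^{-V}\nabla\psi .
$$
Test this identity with $\chi_kR$ and with $\chi_kx$. As $\tr(BA)\ge0$, and
$R$ and $\nabla\psi$ belong to $L^2(\nu)$, we may let $k\to\infty$ and obtain
\begin{equation}
\int\nabla\psi\cdot(R-x)\,d\nu=\int\tr\big(B\,(A-\Id)\big)\,d\nu .
\tag{3.4}
\end{equation}
Adding (3.2), (3.3) and (3.4) gives
$$
\delta(\mu)-\delta(\nu)+\int\nabla\psi\cdot(R-x)\,d\nu\ \ge\
\int\Big[\tr\big(B\,(A+A^{-1}-2\Id)\big)+\tr\theta(A^{-1})\Big]\,d\nu .
$$
The matrices $B$ and $A+A^{-1}-2\Id$ are both non-negative, so the trace of
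their product is non-negative.
\qed

\vskip4mm
By convexity, $\psi(R)\ge\psi+\nabla\psi\cdot(R-x)$. Hence (3.1) implies
\begin{equation}
\Phi_\psi(\mu)\ \ge\ \Phi_\psi(\nu)+\int\tr\theta(\nabla T)\,d\mu .
\tag{3.5}
\end{equation}
For a general $\mu$ with finite deficit, let $\mu^\ep$ be its convolution with
the law of $\sqrt\ep\,Z$. Convolution decreases the Fisher information, so de
Bruijn's identity and Taylor's formula give
\begin{equation}
\delta(\mu^\ep)\le\delta(\mu)+\frac\ep2\,I(\mu),\qquad
\int\psi\,d\mu^\ep\le\int\psi\,d\mu+\frac{Mn\ep}2,
\tag{3.6}
\end{equation}
where $\nabla^2\psi\le M\,\Id$. Applying (3.5) to $\mu^\ep$ and letting
$\ep\to0$, we conclude that $\Phi_\psi(\nu)=\Lambda(\psi)$.

% ----------------------------- section 4 -----------------------------

\section{Proof of Theorems 1.1 and 1.4}

We need the following compactness property, proved in Appendix B.

\vskip4mm\noindent
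{\bf Lemma 4.1.} {\it The functional equal to $\delta$ on $\S$ and to $+\infty$
elsewhere is lower semicontinuous for weak convergence. For every $C$, the set
$\{\nu\in\S:\delta(\nu)+\int|x|\,d\nu\le C\}$ is weakly compact.}

\vskip4mm
Given a potential $\psi$, introduce its Moreau envelopes
$$
\psi^{(k)}(x)=\inf_y\Big[\psi(y)+\frac k2\,|x-y|^2\Big],\qquad k\ge1 .
$$
They are regular potentials, $\nabla^2\psi^{(k)}\le k\,\Id$, and
$\psi^{(k)}\uparrow\psi$. Let $\nu_k\in\S$ be the minimizer for $\psi^{(k)}$
found in Sections 2 and 3.

\vskip4mm
{\bf Proof of Theorem 1.1.} {\it Existence.} We have
$\Phi_{\psi^{(k)}}(\nu_k)\le\Lambda(\psi)<\infty$, and $\psi^{(1)}$ grows at
least linearly. By Lemma 4.1, along a subsequence $\nu_k\to\nu\in\S$. For each
fixed $j$,
$$
\delta(\nu)+\int\psi^{(j)}d\nu\le\liminf_k\Phi_{\psi^{(k)}}(\nu_k)
=\lim_k\Lambda(\psi^{(k)})\le\Lambda(\psi).
$$
Letting $j\to\infty$, we see that $\nu$ is a minimizer and that
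\begin{equation}
\Lambda(\psi^{(k)})\uparrow\Lambda(\psi).
\tag{4.1}
\end{equation}

{\it The equation.} Let $\mu=u^2dx$ be any minimizer, with $u\ge0$. Then $u=0$
almost everywhere outside $\Omega$. Variations of $u$ by functions in
$C_c^\infty(\Omega)$ show that $u$ is a weak solution of (1.3). As $\psi$ is
locally Lipschitz in $\Omega$, elliptic regularity gives $u\in C^2(\Omega)$.
Locally, $\Delta u\le Cu+u|\log u|$. The strong maximum principle of V\'azquez
[V] applies to this nonlinearity, so $u>0$ in $\Omega$.

{\it Uniqueness.} Let $\mu_k=\mu^\ep$ with $\ep=k^{-2}$, and let $T_k$ be the
Brenier map from $\mu_k$ to $\nu_k$. By (3.5), (3.6) and (4.1),
$$
\int\tr\theta(\nabla T_k)\,d\mu_k\le\Lambda(\psi)+o(1)-\Lambda(\psi^{(k)})\to0 .
$$
On each compact subset of $\Omega$ the densities of $\mu_k$ are bounded below,
uniformly for large $k$. Also $\theta(r)\ge c\min\{|r-1|,|r-1|^2\}$. Hence
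$\nabla T_k\to\Id$ in $L^1_{\rm loc}(\Omega)$. By the Poincar\'e inequality on
convex subdomains, there are vectors $a_k$ with $T_k(x)-x-a_k\to0$ in
$L^1_{\rm loc}(\Omega)$. Since $\mu_k\to\mu$ in total variation, the translate
of $\nu_k$ by $-a_k$ tends weakly to $\mu$. As $\nu_k\to\nu$, the measure $\nu$
is the translate of $\mu$ by some vector $a$.

Suppose $a\ne0$. Both $\mu$ and $\nu$ are minimizers, so both have a positive
density on $\Omega$ and no mass elsewhere. Thus $\Omega+a=\Omega$. The deficit
is translation invariant, so the convex function
$t\mapsto\int\psi(x+ta)\,d\mu(x)$ is minimal at $t=0$ and at $t=1$. It is then
constant on $[0,1]$. It follows that $\psi$ is affine on $[x,x+a]$ for almost
every $x\in\Omega$, and by continuity for every $x\in\Omega$. So $\psi$ is
affine on a whole line, which is impossible for a potential. Hence $\mu=\nu$.
\qed

\vskip4mm
{\bf Proof of Theorem 1.4.} Take $\mu_i\in\P$ with
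$\Phi_{\psi_i}(\mu_i)<\infty$, $i=0,1$. Fix $k$, let $R_i$ be the Brenier map
from $\nu_k$ to $\mu_i^\ep$, and put $R_t=(1-t)R_0+tR_1$. Average the two
inequalities (3.1) and use the convexity of $\psi^{(k)}$:
\begin{align*}
(1-t)\,\delta(\mu_0^\ep)+t\,\delta(\mu_1^\ep)
&\ge\delta(\nu_k)-\int\nabla\psi^{(k)}\cdot(R_t-x)\,d\nu_k\\
&\ge\Lambda(\psi^{(k)})-\int\psi^{(k)}(R_t)\,d\nu_k .
\end{align*}
By gluing couplings, there are random vectors $X_i$ with law $\mu_i$ such that
$\E\,|X_i-R_i|^2\le n\ep$. Since $\nabla\psi^{(k)}$ is Lipschitz and
$\psi^{(k)}\le\psi$, as $\ep\to0$ we have
$$
\int\psi^{(k)}(R_t)\,d\nu_k\le\E\,\psi\big((1-t)X_0+tX_1\big)+o(1)
\le(1-t)\int\psi_0\,d\mu_0+t\int\psi_1\,d\mu_1+o(1).
$$
With (3.6), this gives
$\Lambda(\psi^{(k)})\le(1-t)\Phi_{\psi_0}(\mu_0)+t\Phi_{\psi_1}(\mu_1)$. It
remains to apply (4.1).
\qed

% ----------------------------- section 5 -----------------------------

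\section{Reduction by the convex order}

{\bf Proof of Theorem 1.2.} The inequality $\delta_*\le\delta$ is immediate.
If $P$ is admissible in (1.4), then for every potential $\psi$,
$$
\int\delta\,dP\ge\Lambda(\psi)-\int\!\!\int\psi\,d\nu\,dP(\nu)
\ge\Lambda(\psi)-\int\psi\,d\mu ,
$$
so $\int\delta\,dP\ge\delta_*(\mu)$. We construct an admissible $P$ which
satisfies the opposite inequality.

Let $\chi_1,\chi_2,\dots$ enumerate the maxima of finitely many affine
functions with rational coefficients. Fix $k$. For $\nu\in\S$ with finite
deficit, define $v(\nu)\in\R^{k+2}$ by
$$
v(\nu)=\Big(\delta(\nu)-\delta_*(\mu),\ \int|x|^2d(\nu-\mu),\
\int\chi_1\,d(\nu-\mu),\dots,\int\chi_k\,d(\nu-\mu)\Big).
$$
We claim that the origin lies in the closure of
${\rm conv}\{v(\nu)\}+[0,\infty)^{k+2}$.

If not, there are $\alpha\in[0,\infty)^{k+2}$ and $c>0$ such that
$\alpha\cdot v(\nu)\ge c$ for all $\nu$. The first two coordinates of $v$ are
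bounded below, so after halving $c$ we may assume $\alpha_1,\alpha_2>0$. Then
$$
\psi=\frac1{\alpha_1}\Big(\alpha_2|x|^2+\sum_{j=1}^k\alpha_{j+2}\,\chi_j\Big)
$$
is a potential. By Theorem 1.1, its minimizer $\nu_\psi$ belongs to $\S$, and
$$
\alpha\cdot v(\nu_\psi)
=\alpha_1\Big(\Lambda(\psi)-\int\psi\,d\mu-\delta_*(\mu)\Big)\le0 .
$$
This contradiction proves the claim.

Hence there is a finitely supported probability $P_k$ on $\S$ such that every
coordinate of $\int v\,dP_k$ is at most $1/k$. By Lemma 4.1 and Markov's
inequality the sequence $P_k$ is tight. Any limit point $P$ is carried by $\S$
and satisfies $\int\delta\,dP\le\delta_*(\mu)$. The measures $\int\nu\,dP_k$
have bounded second moments, so their limit $\mu'=\int\nu\,dP$ satisfies
$\int\chi_j\,d\mu'\le\int\chi_j\,d\mu$ for all $j$. A maximum of finitely many
affine functions is within $\ep(1+|x|)$ of some $\chi_j$, and every finite
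convex function is an increasing limit of such maxima. Thus $\mu'\cx\mu$.
\qed

\vskip4mm
For Corollary 1.3 we use two known results. Let $\nu=e^{-V}dx$, where $V$ is
smooth with $\Id\le\nabla^2V\le\beta\,\Id$, and let $R$ be the Brenier map from
$\gamma$ to $\nu$. By Caffarelli's contraction theorem [Ca], the eigenvalues
$r_i$ of $\nabla R$ lie in $(0,1]$. By an inequality of Kolesnikov [K],
$$
I(\nu)\ge\int\|\nabla(R^{-1})\|_{\rm HS}^2\,d\nu=\int\sum_ir_i^{-2}\,d\gamma .
$$

\vskip2mm
{\bf Proof of Corollary 1.3.} For $\nu$ as above,
$h(\nu)=c_n-\frac n2+\int\sum_i\log r_i\,d\gamma$. Let $m_\nu$ be the mean of
$\nu$, and let $w(\nu)=\int|R-m_\nu-x|^2d\gamma$ be the squared distance $W_2^2$
between $\gamma$ and the centered translate of $\nu$. The Gaussian Poincar\'e
inequality gives $w(\nu)\le\int\sum_i(1-r_i)^2d\gamma$. So, by Jensen's
inequality,
\begin{equation}
\delta(\nu)\ge\int\sum_i\vartheta\big((1-r_i)^2\big)\,d\gamma
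\ge n\,\vartheta\big(w(\nu)/n\big).
\tag{5.1}
\end{equation}
The bound $\delta(\nu)\ge n\vartheta(w(\nu)/n)$ extends to all $\nu\in\S$.
Indeed, if $X$ has law $\nu$, apply it to the law of
$\sqrt{1-\ep}\,X+\sqrt\ep\,Z$, with $Z$ independent of $X$, and let $\ep\to0$
using (3.6).

Now assume $\delta(\mu)<\infty$ and take an optimal $P$ in (1.4). Write $R_\nu$
for the Brenier map from $\gamma$ to $\nu$, and put
$Y=\int R_\nu(Z)\,dP(\nu)$. By Jensen's inequality, the law of $Y$ is dominated
by $\int\nu\,dP$, and hence by $\mu$, in the convex order. Since $\mu$ is
centered, $\int m_\nu\,dP=0$. Therefore
$$
\overline W(\mu)^2\le\E\,|Y-Z|^2
=\E\,\Big|\int\big(R_\nu(Z)-m_\nu-Z\big)\,dP\Big|^2\le\int w(\nu)\,dP .
$$
Now (1.5) follows from (1.4), (5.1) and the convexity of $\vartheta$.
\qed

\vskip4mm
{\bf Remark 5.1.} Here is the comparison stated after Corollary 1.3. Let
$\mu'\cx\mu$ and $\int|x|^2d\mu\le n$. Couple $X'$, with law $\mu'$, optimally
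with $Z$. By Strassen's theorem there is $X$ with law $\mu$ such that
$\E(X|X',Z)=X'$. Then
$$
W_2^2(\mu,\gamma)\le2n-2\,\E\,X\cdot Z=2\,\E\,Z\cdot(Z-X')
\le2\sqrt n\,W_2(\mu',\gamma).
$$

% ----------------------------- section 6 -----------------------------

\section{Uniqueness of positive solutions}

{\bf Proof of Theorem 1.5.} Apply Theorem 1.1 to the potential equal to $2\psi$
on $\overline\Omega$ and to $+\infty$ elsewhere. The solution of (1.3) belongs
to $H^1_0(\Omega)$, and it is bounded, being log-concave and square integrable.
Its Laplacian is thus bounded, so it is continuous on $\overline\Omega$ and
vanishes on $\partial\Omega$. A constant multiple $u_0$ of it solves (1.6), and
$U_0=\log u_0$ satisfies $\nabla^2U_0\le-\frac12\Id$.

Adding a constant to $\psi$ multiplies all solutions by a constant. So we may
assume that $\psi\ge1$, and also that $0\in\Omega$. Let $u$ be any solution.
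Both $U=\log u$ and $U_0$ satisfy
\begin{equation}
\mathcal F(U):=\Delta U+|\nabla U|^2+U=\psi .
\tag{6.1}
\end{equation}
We shall prove that $w=U-U_0$ is constant. Then $w=0$ by (6.1).

\vskip2mm
{\it Step 1: moving away from the boundary.} Let $m=\max(\sup U,0)$. For
$\kappa,s\in(0,1)$ define
$$
U^+(x)=U(x/s)\quad(x\in s\Omega),\qquad
U^-(y)=(1-\kappa)\,U(sy)\quad(y\in\overline\Omega).
$$
By (6.1), and since $(1-\kappa)^2\le1-\kappa$,
\begin{align*}
\Delta U^++|\nabla U^+|^2&=s^{-2}\big(\psi(x/s)-U^+\big),\\
\Delta U^-+|\nabla U^-|^2&\le s^2\big((1-\kappa)\psi(sy)-U^-\big).
\end{align*}
We have $U^\pm\le m$, and $\psi\ge1$ is uniformly continuous. Hence there are
$\eta_s\ge0$, tending to $0$ as $s\to1$, such that
\begin{equation}
\mathcal F(U^+)\ge\psi-\eta_s\ \text{ in }s\Omega,\qquad
\mathcal F(U^-)\le\psi-\kappa+\eta_s\ \text{ in }\Omega .
\tag{6.2}
\end{equation}

{\it Step 2: the diagonal.} We claim that, for fixed $\kappa$,
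\begin{equation}
\limsup_{s\to1}\ \sup_{s\Omega}\,(U^+-U^-)\le\kappa m .
\tag{6.3}
\end{equation}
When $x/s$ ranges over the compact set $\{U\ge-1\}$, the difference
$U^+(x)-U^-(x)-\kappa U(x/s)$ tends to $0$ uniformly. This gives the required
bound on $\{U^+\ge-1\}$. It also shows that $U^+<U^-$ on $\{U^+=-1\}$ for $s$
close to $1$.

Put $u^\pm=e^{U^\pm}$ and $G=\{x\in s\Omega:U^+(x)<-1\}$. Then $u^+\le u^-$ on
$\partial G$, since $u^+$ vanishes on $\partial(s\Omega)$. If $2\eta_s\le\kappa$,
then (6.2) gives
$$
\Delta u^+\ge g(x,u^+),\qquad \Delta u^-\le g(x,u^-),\qquad
g(x,t)=t\,(\psi(x)-\eta_s-\log t).
$$
The function $g(x,\cdot)$ is strictly increasing on $(0,1/e]$. So at a positive
maximum of $u^+-u^-$ in $G$ we would have $0\ge\Delta(u^+-u^-)>0$. Hence
$u^+\le u^-$ in $G$, and (6.3) follows.

\vskip2mm
{\it Step 3: a modulus.} Let $b$ solve $4b''-rb'+b=1$ with $b(0)=b'(0)=0$, and
put $\omega(r)=r-\ep b(r)+\ep/2$. Fix $\ep>0$ so small that $\omega'>0$ on
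$[0,{\rm diam}\,\Omega]$. Then $\omega(0)=\ep/2$ and
\begin{equation}
4\omega''-r\omega'+\omega=-\ep/2 .
\tag{6.4}
\end{equation}

{\it Step 4: the two-point maximum principle.} Suppose that $w$ is not
constant. Choose $x_0,y_0\in\Omega$ and $L_0>0$ with
$w(x_0)-w(y_0)=2L_0\,\omega(|x_0-y_0|)$. Put $w^\pm=U^\pm-U_0$ and
$$
L=\sup_{x\in s\Omega,\ y\in\Omega}\frac{w^+(x)-w^-(y)}{\omega(|x-y|)} .
$$
Fix $\kappa$ small, and then take $s$ close to $1$. Testing at $(x_0,y_0)$
gives $L\ge L_0$, while (6.3) gives $w^+-w^-<L_0\,\omega(0)$ on $s\Omega$.

The function $w^+$ is bounded above and tends to $-\infty$ at
$\partial(s\Omega)$. The function $w^-$ is bounded below and tends to $+\infty$
at $\partial\Omega$. So the supremum is attained at an interior pair $(x,y)$,
and $x\ne y$. Write $r=|x-y|$ and $e=(x-y)/r$. The function
$w^+(x)-w^-(y)-L\omega(|x-y|)$ has a maximum, equal to $0$, at this pair. Hence
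$$
\nabla w^+(x)=\nabla w^-(y)=L\omega'(r)\,e,\qquad
\Delta w^+(x)-\Delta w^-(y)\le4L\omega''(r).
$$
The second relation is obtained by adding the second derivatives in the
directions $(e,-e)$ and $(e_i,e_i)$, where the $e_i$ form an orthonormal basis
of $e^\perp$.

Subtracting $\mathcal F(U_0)=\psi$ from (6.2), we get
\begin{align*}
\Delta w^++2\nabla U_0\cdot\nabla w^++|\nabla w^+|^2+w^+&\ge-\eta_s
\quad\text{at }x,\\
\Delta w^-+2\nabla U_0\cdot\nabla w^-+|\nabla w^-|^2+w^-&\le\eta_s
\quad\ \ \text{at }y .
\end{align*}
In the difference of these inequalities, the quadratic terms cancel. The
curvature bound on $U_0$ gives $2(\nabla U_0(x)-\nabla U_0(y))\cdot e\le-r$.
Therefore, by (6.4),
$$
-2\eta_s\le L\,\big(4\omega''-r\omega'+\omega\big)(r)\le-L_0\,\ep/2 .
$$
This is false for $s$ close to $1$.
\qed

% ----------------------------- section 7 -----------------------------

\section{Gaussian kernels on convex sets}

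Say that $f$ is $a$-{\it log-concave} if $f(x)e^{a|x|^2/2}$ is log-concave. By
Pr\'ekopa's theorem [P], convolution with $\gamma$ turns an $a$-log-concave
function into an $\frac a{1+a}$-log-concave one. We also need a standard
consequence of the Bakry--\'Emery criterion and the Otto--Villani theorem
[O-V]: if a probability measure $\rho$ has an $a$-log-concave density, $a>0$,
then
\begin{equation}
W_2(\rho',\rho)\le\frac1a\,\sqrt{I(\rho'|\rho)} .
\tag{7.1}
\end{equation}

\vskip2mm
{\bf Proof of Theorem 1.6.} For $f\ge0$ with $\|f\|_p=1$, put $g=(Sf)^{q-1}$,
and let $Nf$ be the function $(S^*g)^{1/(p-1)}$ normalized in $L^p$. The
normalized non-negative critical points are exactly the fixed points of $N$.
The operator $S$ is compact with a strictly positive kernel. So maximizers
exist, and each of them is a multiple of a fixed point. It suffices to show
that $N$ has a log-concave fixed point and no other.

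Put
$$
a=\frac{q-p}{(p-1)\,q},\qquad b=\frac{q-p}p .
$$
These numbers are positive and satisfy
\begin{equation}
b=\frac{(q-1)\,a}{1+a},\qquad a=\frac b{(p-1)(1+b)},\qquad
(1+a)(1+b)=\frac{q-1}{p-1}.
\tag{7.2}
\end{equation}
Let $\mathcal C$ be the closed set of normalized $a$-log-concave functions in
$L^p(\Omega_1)$. By (7.2), if $f\in\mathcal C$, then $g$ is $b$-log-concave and
$Nf\in\mathcal C$. H\"older's inequality gives
$$
\|Sf\|_q^q=\langle f,S^*g\rangle\le\langle Nf,S^*g\rangle
\le\|SNf\|_q\,\|Sf\|_q^{q-1},
$$
and the first inequality is strict unless $Nf=f$. The set $N(\mathcal C)$ is
relatively compact, because the functions $e^{\psi_1/(p-1)}Nf$ are uniformly
bounded and uniformly Lipschitz. Hence $\|Sf\|_q$ attains its maximum over
$\mathcal C$ at some $f_0$, and $Nf_0=f_0$. Put $g_0=(Sf_0)^{q-1}$.

Let $f$ be any fixed point. The functions $\varphi=\log(f/f_0)$ and
$\chi=\log(g/g_0)$ extend smoothly to $\R^n$, since the factors containing
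$\psi_i$ cancel. Put
$$
L_1=\max_{\overline\Omega_1}|\nabla\varphi|,\qquad
L_2=\max_{\overline\Omega_2}|\nabla\chi| .
$$
Let $\rho_y$ and $\rho_y'$ be the probability measures on $\Omega_1$ with
densities proportional to $e^{-|x-y|^2/2-\psi_1}f_0$ and
$e^{-|x-y|^2/2-\psi_1}f$, respectively. The first density is
$(1+a)$-log-concave, and $I(\rho_y'|\rho_y)\le L_1^2$. So (7.1) gives
$$
|\nabla\chi(y)|=(q-1)\,\Big|\int x\,d\rho_y'-\int x\,d\rho_y\Big|
\le(q-1)\,W_2(\rho_y',\rho_y)\le\frac{q-1}{1+a}\,L_1 .
$$
Equality in the first inequality means that $\rho_y'$ is a translate of
$\rho_y$. The two measures have the same bounded support, so in that case they
coincide and $\nabla\chi(y)=0$. Thus either $L_2=0$, or
$L_2<\frac{q-1}{1+a}L_1$. Exchanging the roles of the two variables, we also get
$$
L_1\le\frac{L_2}{(p-1)(1+b)} .
$$
By the last identity in (7.2), the second alternative would give $L_2<L_2$.
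Hence $L_2=L_1=0$, and $f=f_0$.
\qed

% ----------------------------- appendices -----------------------------

\section{Appendix A: Curvature of ground states}

{\bf Proof of Lemma 2.1.} Say that a positive function $f$ has type $(a,b)$ if
$fe^{a|x|^2/2}$ is log-concave and $fe^{b|x|^2/2}$ is log-convex.
Multiplication by $e^{-\tau W}$ changes the type to $(a+\tau,\,b+\tau\beta^2)$.
The operator $e^{2\tau\Delta}$ is convolution with a Gaussian of variance
$4\tau$. It changes the type to
$$
\Big(\frac a{1+4\tau a},\ \frac b{1+4\tau b}\Big),
$$
by Pr\'ekopa's theorem for the first entry and by H\"older's inequality for the
second.

Let $H=-2\Delta+W$ and $f=e^{-|x|^2/4}$. Types are preserved under $L^2$
convergence to a positive continuous limit. By Trotter's formula, $e^{-tH}f$
therefore has type $(a(t),b(t))$, where
$$
a'=1-4a^2,\qquad b'=\beta^2-4b^2,\qquad a(0)=b(0)=\frac12 .
$$
Thus $a(t)=\frac12$ and $b(t)\le\frac\beta2$. As $t\to\infty$, the normalized
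function $e^{-tH}f$ converges to $u$. So $u$ has type $(\frac12,\frac\beta2)$.
\qed

\section{Appendix B: Compactness}

{\bf Proof of Lemma 4.1.} A measure in $\S$ has covariance at most $\Id$, by
the variance inequality of [B-L]. In particular, a tight sequence in $\S$ has
bounded means. Both assertions thus reduce to the following one: if
$\nu_k=p_k\,dx\in\S$ have bounded means and $\delta(\nu_k)\le C$, then a
subsequence converges to some $\nu\in\S$ with $\delta(\nu)\le C$.

The second moments of $\nu_k$ are bounded. Stam's inequality [St] states that
$$
h(\nu_k)\ge\frac n2\log\frac{2\pi en}{I(\nu_k)},
$$
and together with (1.1) it shows that $I(\nu_k)$ is bounded. By the theorems of
Rellich and Sobolev, along a subsequence $p_k\to p$ almost everywhere and in
$L^1\cap L^{1+\ep}$, for some $\ep>0$. The function
$\liminf_kp_k(x)e^{|x|^2/2}$ is log-concave, so $\nu=p\,dx$ belongs to $\S$.

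The Fisher information is lower semicontinuous. The positive part of
$p_k\log p_k$ converges in $L^1$, and Fatou's lemma applies to its negative
part. Hence $h(\nu)\le\liminf_kh(\nu_k)$, and $\delta(\nu)\le C$.
\qed

\begin{thebibliography}{D-E-F-F-L}
\small

\bibitem[A-C]{AC} Andrews, B., Clutterbuck, J. Proof of the fundamental gap
conjecture. J. Amer. Math. Soc. 24 (2011), 899--916.

\bibitem[B-G-R-S]{BGRS} Bobkov, S. G., Gozlan, N., Roberto, C., Samson, P.-M.
Bounds on the deficit in the logarithmic Sobolev inequality. J. Funct. Anal.
267 (2014), 4110--4138.

\bibitem[B-L]{BL} Brascamp, H. J., Lieb, E. H. On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for
log concave functions, and with an application to the diffusion equation.
J. Funct. Anal. 22 (1976), 366--389.

\bibitem[Ca]{Ca} Caffarelli, L. A. Monotonicity properties of optimal
transportation and the FKG and related inequalities. Comm. Math. Phys. 214
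(2000), 547--563.

\bibitem[C]{C} Carlen, E. A. Superadditivity of Fisher's information and
logarithmic Sobolev inequalities. J. Funct. Anal. 101 (1991), 194--211.

\bibitem[CE]{CE} Cordero-Erausquin, D. Some applications of mass transport to
Gaussian-type inequalities. Arch. Ration. Mech. Anal. 161 (2002), 257--269.

\bibitem[CE-F]{CEF} Cordero-Erausquin, D., Figalli, A. Regularity of monotone
transport maps between unbounded domains. Discrete Contin. Dyn. Syst. 39
(2019), 7101--7112.

\bibitem[D-E-F-F-L]{DEFFL} Dolbeault, J., Esteban, M. J., Figalli, A., Frank,
R. L., Loss, M. Sharp stability for Sobolev and log-Sobolev inequalities, with
optimal dimensional dependence. Camb. J. Math. 13 (2025).

\bibitem[D-S]{DS} Dovetta, S., Serra, E. Existence of optimizers for the sharp
stability constant in the logarithmic Sobolev inequality. Preprint (2026),
arXiv:2606.23225.

\bibitem[E-L-S]{ELS} Eldan, R., Lehec, J., Shenfeld, Y. Stability of the
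logarithmic Sobolev inequality via the F\"ollmer process. Ann. Inst. Henri
Poincar\'e Probab. Stat. 56 (2020), 2253--2269.

\bibitem[F-I-L]{FIL} Fathi, M., Indrei, E., Ledoux, M. Quantitative logarithmic
Sobolev inequalities and stability estimates. Discrete Contin. Dyn. Syst. 36
(2016), 6835--6853.

\bibitem[F-H-T]{FHT} Figalli, A., van Hintum, P., Tiba, M. Sharp quantitative
stability for the Pr\'ekopa--Leindler and Borell--Brascamp--Lieb inequalities.
Preprint, arXiv:2501.04656.

\bibitem[G-M-S]{GMS} Gallo, M., Mosconi, S., Squassina, M. Power law
convergence and concavity for the logarithmic Schr\"odinger equation. Preprint
(2024).

\bibitem[G-N-N]{GNN} Gidas, B., Ni, W.-M., Nirenberg, L. Symmetry and related
properties via the maximum principle. Comm. Math. Phys. 68 (1979), 209--243.

\bibitem[G-J]{GJ} Gozlan, N., Juillet, N. On a mixture of Brenier and Strassen
theorems. Proc. Lond. Math. Soc. 120 (2020), 434--463.

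\bibitem[G-R-S-T]{GRST} Gozlan, N., Roberto, C., Samson, P.-M., Tetali, P.
Kantorovich duality for general transport costs and applications. J. Funct.
Anal. 273 (2017), 3327--3405.

\bibitem[G]{G} Gross, L. Logarithmic Sobolev inequalities. Amer. J. Math. 97
(1975), 1061--1083.

\bibitem[I-M]{IM} Indrei, E., Marcon, D. A quantitative log-Sobolev inequality
for a two parameter family of functions. Int. Math. Res. Not. (2014),
5563--5580.

\bibitem[K]{K} Kolesnikov, A. V. On Sobolev regularity of mass transport and
transportation inequalities. Theory Probab. Appl. 57 (2013), 243--264.

\bibitem[Li]{Li} Lieb, E. H. Gaussian kernels have only Gaussian maximizers.
Invent. Math. 102 (1990), 179--208.

\bibitem[Lin]{Lin} Lin, C.-S. Uniqueness of least energy solutions to a
semilinear elliptic equation in $\R^2$. Manuscripta Math. 84 (1994), 13--19.

\bibitem[M-R]{MR} Machado, J. M., Ramos, J. P. G. A height transportation
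approach to the quantitative Pr\'ekopa--Leindler inequality. Preprint (2026),
arXiv:2611.03295.

\bibitem[O-V]{OV} Otto, F., Villani, C. Generalization of an inequality by
Talagrand and links with the logarithmic Sobolev inequality. J. Funct. Anal.
173 (2000), 361--400.

\bibitem[P]{P} Pr\'ekopa, A. On logarithmic concave measures and functions.
Acta Sci. Math. Szeged 34 (1973), 335--343.

\bibitem[St]{St} Stam, A. J. Some inequalities satisfied by the quantities of
information of Fisher and Shannon. Information and Control 2 (1959), 101--112.

\bibitem[V]{V} V\'azquez, J. L. A strong maximum principle for some quasilinear
elliptic equations. Appl. Math. Optim. 12 (1984), 191--202.

\end{thebibliography}
\end{document}
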